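\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MP}{\mathbb{P}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\U}{\Upsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bom}{\boldsymbol{\omega}}
\title{On the doubly exponential lifespan of planar quantum fluids with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the quantum Euler equations in the plane, near a stable constant state. Smooth data of energy $\e^2$ with integrable vorticity are shown to give solutions that remain smooth and free of vacuum up to time $\exp\exp(c/\e^2)$. No symmetry, sign condition or weighted norm is required. The vorticity and the higher norms of the data may be as large as $\exp(c/\e^2)$, and this threshold is sharp up to the value of $c$.\\
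The main step is a wave packet estimate: a H\"older norm of the density grows at most like $\log^2t$. We also prove, for data of any size, that a smooth solution persists as long as its density stays away from zero and infinity.
\end{abstract}

\section{Introduction}
The quantum Euler system describes an inviscid compressible fluid subject to the Bohm force:
\begin{equation}\label{QE}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\displaystyle\partial_tu+u\cdot\n u+\n g(\rho)=\frac12\n\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big),\\[2mm]
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}
\right.\qquad x\in\R^2,\ t\geq0.
\end{equation}
It is the Euler--Korteweg system with capillarity $1/(4\rho)$. The function $g$ is smooth on $(0,\infty)$ with $g'(1)>0$. After adding a constant and rescaling we may assume $g(1)=0$, $g'(1)=1$.

By a \emph{smooth solution} we mean $(\rho-1,u)\in C([0,T^*),H^\infty)$ with $\inf_x\rho(t,x)>0$ for each $t$. Such solutions conserve the energy
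$$
\mathcal H=\int\frac{\rho|u|^2+|\n\sqrt\rho|^2}2+G(\rho)\,dx,\qquad G'=g,\ G(1)=0.
$$
The question is how long they live when $\mathcal H$ is small and the vorticity $\omega=\partial_1u_2-\partial_2u_1$ does not vanish. The answer given here has two parts.
\begin{enumerate}
\item The transport of vorticity cannot by itself end the solution. A singularity requires $\rho$ to approach $0$ or $\infty$.
\item This does not happen before a time that is doubly exponential in $1/\mathcal H$.
\end{enumerate}

\paragraph{Link with the Schr\"odinger equation}
If $\omega=0$, the Madelung transform turns \eqref{QE} into a nonlinear Schr\"odinger equation with modulus one at infinity, which is the Gross--Pitaevskii equation for $g=\rho-1$. This correspondence underlies the global weak solutions of Antonelli and Marcati \cite{AM}, and vacuum appears at the zeros of the wave function. A nonzero vorticity acts on the wave function as a magnetic field; see for instance Foskett and Tronci \cite{FT}. This field is carried by the flow, and the only bounds on it that are uniform in time are Lebesgue norms.

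\paragraph{Known bounds on the time of existence}
The local theory is due to Benzoni-Gavage, Danchin and Descombes. We use the following special case of their existence theorem and blow-up criterion.
\begin{theo}[\cite{BDD}]\label{LWP}
If $(\rho_0-1,u_0)\in H^\infty$ and $\inf\rho_0>0$, then \eqref{QE} has a unique maximal smooth solution. If its lifespan $T^*$ is finite, then $\|\rho^{-1}\|_\infty+\|\rho-1\|_{H^4}+\|u\|_{H^3}$ is unbounded on $[0,T^*)$.
\end{theo}
For data of size $\e$ in a high Sobolev norm, Benzoni-Gavage and Chiron \cite{BC} obtained the hyperbolic time $T^*\gtrsim1/\e$, for any capillarity and with vorticity allowed. In dimension at least three, small localized irrotational data give global solutions (Audiard and Haspot \cite{AH}). With vorticity, the known lifespan in those dimensions is the inverse of the size of the solenoidal part (Audiard \cite{Aud21}, Sun \cite{Sun}), the limitation being the lack of control on the transport equation.

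In the plane, Strichartz estimates improve on $1/\e$ for irrotational data and give powers up to $\e^{-2+}$; see B\'ethuel, Danchin and Smets \cite{BDS}, and Kurabe, Takada and Yoshizawa \cite{KTY}. A proof based on time decay faces two obstacles. The vorticity does not disperse, and there are travelling waves of arbitrarily small energy \cite{BGS,Aud17}.

\paragraph{Main results}
Throughout the paper $(\rho_0-1,u_0)\in H^\infty$ and $\omega_0\in L^1$. We set
\begin{align*}
\e&=\|\rho_0-1\|_{H^1}+\|u_0\|_2,\\
B&=2+\|\rho_0-1\|_{H^2}+\|u_0\|_{H^1}+\|\omega_0\|_1+\|\omega_0\|_\infty .
\end{align*}
The first two statements involve no smallness.

\begin{prop}[Growth of the H\"older norm]\label{holder}
Let $(\rho,u)$ be a smooth solution such that, for some $\Lambda\geq1$ and all $t\in[0,T]$,
\begin{equation}\label{H}
\Lambda^{-1}\leq\rho\leq\Lambda,\qquad\|\rho-1\|_{H^1}+\|u\|_2\leq\Lambda.
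\end{equation}
Then $\|\rho(T)\|_{C^{1/15}}\leq C(\Lambda,g)\,B^2\log^2(3+T)$.
\end{prop}

\begin{prop}[Continuation]\label{cont}
If $T^*<\infty$, then $\|\rho\|_\infty+\|\rho^{-1}\|_\infty$ is unbounded on $[0,T^*)$.
\end{prop}

\begin{theo}[Doubly exponential lifespan]\label{main}
There are $c_0,C>0$, depending only on $g$, such that if $0<\e^2\log B\leq c_0$, then $\inf\rho_0>0$ and
$$
T^*>T_\e:=\exp\big(\exp(c_0/\e^2)\big).
$$
Moreover, for $0\leq t\leq T_\e$,
\begin{equation}\label{loglog}
\|\rho(t)-1\|_\infty\leq C\e\sqrt{\log\big(\e^{-1}B\log(3+t)\big)}.
\end{equation}
\end{theo}

\paragraph{Remark}
For $\omega_0=0$ and $g=\rho-1$, the theorem says that the Gross--Pitaevskii flow creates no vortex before $T_\e$. It also covers arbitrary velocities at low Mach number. Multiply both forces in \eqref{QE} by $M^{-2}$ and take data $(1+Mr_0,u_0)$ with $r_0,u_0$ fixed. After the change of variables $(t,u)\to(t/M,Mu)$, one finds a lifespan at least $M\exp\exp(c/M^2)$ for small $M$.

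\medskip
The relation between $\e$ and $B$ cannot be relaxed, even when $\rho_0$ is uniformly close to $1$.

\begin{prop}[Sharpness of the smallness condition]\label{sharp}
Let $g=\rho-1$. There is a sequence of irrotational data along which $\e^2\log B$ is bounded, while $\e$, $\|\rho_0-1\|_\infty$ and $T^*$ tend to $0$.
\end{prop}

We do not prove global existence, which remains open; see section \ref{disc}.

\paragraph{Method}
The energy misses $\|\rho-1\|_\infty$ by the square root of the logarithm of a higher norm, as in Brezis and Gallou\"et \cite{BG}. A polynomial or exponential bound on that norm would give at best an exponential lifespan. The second exponential comes from Proposition \ref{holder}, whose proof uses no time decay of the solution.

The high frequencies of the wave function solve a magnetic Schr\"odinger equation with a source that is bounded, by the conservation laws, in a space close to $L^1$. Against the dispersive decay $1/t$, such a source costs only logarithms. Dispersion from the distant past was used by Tao \cite{Tao} to regularize energy-bounded solutions in high dimensions.

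The magnetic term is not perturbative, since it loses a derivative. We handle it by testing the solution against wave packets, in the manner of Ifrim and Tataru \cite{IT}, and by following the $\ell^1$ norm of the coefficients of all the packets that converge to a given point. On most packets the magnetic potential only changes the phase of the coefficient. The vorticity has finite mass and moves much more slowly than the packets, so it disturbs few of them. Those few are controlled by Bessel's inequality.

\paragraph{Plan of the paper}
Section \ref{secnot} fixes the notation, and section \ref{secref} derives the Schr\"odinger formulation. Propositions \ref{holder} and \ref{cont} are proved in sections \ref{secwp} and \ref{secen}. Section \ref{seclife} contains the proofs of Theorem \ref{main} and Proposition \ref{sharp}, followed by some comments.

\section{Notation and standard estimates}\label{secnot}
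We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $p'$ for the conjugate exponent, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A dot is a time derivative. The product $f\cdot h=f_kh_k$ is bilinear, and repeated indices are summed. In sections \ref{secref} and \ref{secwp}, implicit constants depend only on $\Lambda$ and $g$.

\paragraph{Projectors}
We set $\MQ=\n\Delta^{-1}\dv$ and $\MP=I-\MQ$. For $1<p\leq2$ their norm on $L^p$ is $O(p')$. The Biot--Savart kernel is $\cK(x)=x^\perp/(2\pi|x|^2)$.

For dyadic $N$, the Littlewood--Paley projector $P_N$ has symbol $\sigma(\xi/N)$, where $\sigma$ is radial and supported in $1/2\leq|\xi|\leq2$.

\paragraph{Functional inequalities}
We refer to \cite{BCD} for the following facts, and for the usual product, commutator and composition rules. For $0<\alpha<1$,
$$
\|f\|_{C^\alpha}\sim\|f\|_\infty+\sup_{N\geq1}N^\alpha\|P_Nf\|_\infty .
$$
For $N\geq2$,
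\begin{equation}\label{BGineq}
\|f\|_\infty\lesssim\sqrt{\log N}\,\|f\|_{H^1}+N^{-\alpha}\|f\|_{C^\alpha}.
\end{equation}
Finally,
\begin{equation}\label{logineq}
\|f\|_\infty\lesssim\big(1+\|f\|_2+\sup_{N\geq1}\|P_Nf\|_\infty\big)\log(2+\|f\|_{H^2}).
\end{equation}

\paragraph{Splines}
Let $\beta$ be the tensor product of two cardinal B-splines of order $12$. It is a function of class $C^{10}$, supported in $[0,12]^2$, and (see \cite[Chapter 4]{Chui})
\begin{equation}\label{spline}
\sum_{j\in\mathbb Z^2}\beta(\xi-j)=1,\qquad\beta(\xi/2)=\sum_{l\in\mathbb Z^2}c_l\,\beta(\xi-l),
\end{equation}
where $c_l=2^{-22}\binom{12}{l_1}\binom{12}{l_2}\geq0$. Note that $\sum_jc_{l-2j}=1$ for every $l$.

\section{The Schr\"odinger formulation}\label{secref}
In this section the solution satisfies \eqref{H}.

\subsection{Vorticity and gauge}
The ratio $\omega/\rho$ is constant along the flow of $u$. Hence
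\begin{equation}\label{vort}
\partial_t|\omega|+\dv(|\omega|u)=0,\qquad\|\omega(t)\|_1+\|\omega(t)\|_\infty\lesssim B.
\end{equation}
Let $\bom$ be the antisymmetric matrix $\bom_{ik}=\partial_iu_k-\partial_ku_i$. The momentum equation reads
$$
\dot u=E-\n b,\qquad E=\bom u,\qquad b=\frac{|u|^2}2+g(\rho)-\frac{\Delta\sqrt\rho}{2\sqrt\rho}.
$$
We define
$$
A=\MP u=\cK*\omega,\qquad\Pi(x)=\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\cdot E(y)\,dy,
$$
so that $\dot A=\MP E$ and $\n\Pi=\MQ E$. By \eqref{H} and \eqref{vort},
\begin{equation}\label{Abound}
\|A\|_2\lesssim1,\qquad\|A\|_\infty+\|\n A\|_2+\|\n A\|_4+\|E\|_1+\|E\|_2\lesssim B.
\end{equation}
Choose $\varphi$ with $\n\varphi=\MQ u$ at $t=0$ and $\dot\varphi=\Pi-b$. Then $u=A+\n\varphi$ at all times. Set
$$
a=\log\sqrt\rho,\qquad\psi=e^{a+i\varphi},\qquad z=\n\psi/\psi=\n a+i\n\varphi,
$$
and $D=\n+iA$, $D_t=\partial_t-i\Pi$. We have $D\psi=(\n a+iu)\psi$, and the mass equation is $\dot a=-u\cdot\n a-\frac12\dv u$. Therefore
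\begin{equation}\label{cov}
D_t\psi=(\dot a-ib)\psi=\frac i2D\cdot D\psi-ig(\rho)\psi,\qquad[D_t,D]=iE.
\end{equation}
With $L=i\partial_t+\frac12\Delta+iA\cdot\n$, this is equivalent to
\begin{equation}\label{schro}
L\psi=W\psi,\qquad W=2a+W_2,\qquad W_2=\tfrac12|A|^2+g_2(a)-\Pi,
\end{equation}
where $g_2(a)=g(e^{2a})-2a=O(a^2)$. Assumption \eqref{H} gives $|\psi|\sim1$ and $\|a\|_{H^1}+\|z\|_2\lesssim1$.

\subsection{Removal of the linear coupling}
The term $2a\psi$ couples $\psi$ and $\bar\psi$ with a coefficient that does not decay at infinity. We remove it by the Bogoliubov diagonalization (as in \cite{GNT}), applied to $z$ and followed by multiplication by $\psi$. Let $k=|\xi|^2/2$, and let $H$ and $m$ be the Fourier multipliers with symbols
$$
H=\sqrt{k(k+2)},\qquad m=k+1-H=\frac1{k+1+H}.
$$
They satisfy $m^2-2(k+1)m+1=0$. At infinity $m$ is a symbol of order $-2$, and near $0$ we have $|\partial^\alpha m|\lesssim|\xi|^{1-|\alpha|}$ for $\alpha\neq0$. Its kernel therefore obeys
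\begin{equation}\label{mker}
|\check m(x)|\lesssim|x|^{-1}\langle x\rangle^{-2},\qquad|\n\check m(x)|\lesssim|x|^{-1}\langle x\rangle^{-3}.
\end{equation}

\begin{lemma}\label{normal}
Let $Z=z+m\bar z$ and $v=\psi Z$. Then
\begin{equation}\label{veq}
i\partial_tv-Hv+iA\cdot\n v=F,\qquad\|F(t)\|_p\lesssim p'B^2\quad\text{for }1<p\leq4/3.
\end{equation}
Moreover $\|v(t)\|_2+\|v(t)-\n\psi(t)\|_\infty\lesssim1$ and $\|v(0)\|_{H^1}\lesssim B$.
\end{lemma}

\begin{proof}
Divide \eqref{schro} by $\psi$ and take the gradient. The result can be written in two ways:
\begin{align*}
(L+z\cdot\n)z&=z+\bar z+\mathcal N,&\mathcal N_l&=\partial_lW_2-i\partial_lA\cdot z,\\
(i\partial_t+\tfrac12\Delta)z&=z+\bar z+\n Q,&Q&=W_2-\tfrac12z\cdot z-iA\cdot z.
\end{align*}
The second one gives $(i\partial_t+\frac12\Delta)\bar z=\Delta\bar z-z-\bar z-\n\bar Q$. Since $1-(2k+1)m=(1-m)m$, we obtain
$$
(L+z\cdot\n)Z=(1-m)Z+\mathcal N-m\n\bar Q+(z+iA)\cdot\n m\bar z.
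$$
Now $Lv=\psi(L+z\cdot\n+W)Z$. The equation in \eqref{veq} thus holds with
$$
F=\psi\big(\mathcal N-m\n\bar Q+(z+iA)\cdot\n m\bar z+WZ\big)+[m,\psi]Z.
$$
Define $s\in(2,4]$ by $1/s=1/p-1/2$. The Sobolev constant of $\dot W^{1,p}\subset L^s$ is bounded in this range, so \eqref{Abound} gives
$$
\|\Pi\|_s\lesssim\|\n\Pi\|_p\lesssim p'B.
$$
We also have $\|a\|_s+\|\n m\bar z\|_s\lesssim1$, $\|\n A\|_s\lesssim B$ and $\|W\|_s\lesssim p'B^2$. Each term of $\mathcal N+\n\Pi$, of $(z+iA)\cdot\n m\bar z$ and of $WZ$ is bounded by the product of one of these functions with an $L^2$ function of norm $O(1)$. These terms are therefore $O(p'B^2)$ in $L^p$.

Next, $\|Q+\Pi\|_1\lesssim1$, $\n\check m\in L^1\cap L^{4/3}$ and $\check m\in L^1$. Hence $\|m\n\bar Q\|_p\lesssim p'B$.

For the commutator, interpolation between $L^2$ and $L^\infty$ gives $\|\psi(\cdot-y)-\psi\|_s\lesssim|y|^{2/s}$. By \eqref{mker},
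$$
\|[m,\psi]Z\|_p\lesssim\|Z\|_2\int|\check m(y)||y|^{2/s}dy\lesssim\frac1{1-2/s}=\frac{p'}2.
$$
Finally, $v-\n\psi=\psi\,m\bar z$ and $\|m\bar z\|_{H^2}\lesssim1$. At $t=0$ we have $\|z\|_{H^1}\lesssim B$ and $\|z\|_4^2+\|Z\|_4^2\lesssim B$, whence the bound on $v(0)$.
\end{proof}

\section{Wave packet analysis}\label{secwp}
We still assume \eqref{H}. The aim of this section is the estimate
\begin{equation}\label{goal}
\|P_Nv(T)\|_\infty\lesssim B^2\big(N^{14/15}+q^2\big),\qquad q:=4\log\big(N(3+T)\big),
\end{equation}
for dyadic $N$ larger than an absolute constant. By translation it suffices to bound $P_Nv(T)$ at $x=0$. All quantities are now viewed as functions of the backward time $\tau=T-t\in[0,T]$.

\subsection{The packets}
For $f\in C^{10}$ compactly supported away from $0$, let
$$
\phi[f](\tau,x)=\frac1{4\pi^2}\int e^{i(x\cdot\xi-\tau H(\xi))}f(\xi)\,d\xi.
$$
Since $H$ is even and $\dv A=0$, equation \eqref{veq} gives, for $\phi=\phi[f]$,
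\begin{equation}\label{dual}
\frac d{d\tau}\int\phi v\,dx=-\int(A\cdot\n\phi)v\,dx+i\int\phi F\,dx.
\end{equation}
The quantity to be bounded is $\gamma(0)$, where $\gamma(\tau)=\int\phi[\sigma(\cdot/N)]v\,dx$.

Let $h_0$ be the dyadic number in $(N^{2/3}/2,N^{2/3}]$. For dyadic $h\leq h_0$ (possibly much smaller than $1$) and $j\in\mathbb Z^2$, set
$$
\phi_j=\phi\big[\sigma(\xi/N)\beta(\xi/h-j)\big],\qquad\gamma_j(\tau)=\int\phi_jv\,dx,\qquad\Sigma_h(\tau)=\sum_j|\gamma_j(\tau)|.
$$
We keep only the indices with $\phi_j\neq0$. There are $O(n^2)$ of them, where $n=N/h$, and their frequencies $\xi_j=hj$ satisfy $|\xi_j|\sim N$.

By \eqref{spline}, the coefficient of index $j$ at scale $h$ is the combination, with weights $c_{l-2j}$, of the coefficients of index $l$ at scale $h/2$. Summing absolute values,
\begin{equation}\label{refine}
|\gamma(\tau)|\leq\Sigma_h(\tau)\leq\Sigma_{h/2}(\tau).
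\end{equation}
No constant is lost here. This is essential, because the inequality will be used about $q$ times.

The Fourier supports of the $\phi_j$ have bounded overlap and area $O(h^2)$, so
\begin{equation}\label{bessel}
\sum_j|\gamma_j(\tau)|^2\lesssim h^2\int_{N/2\leq|\xi|\leq2N}|\hat v(\tau,\xi)|^2d\xi\lesssim h^2.
\end{equation}
The packets of scale $h$ are used on the time interval
$$
I_h=[h^{-2},\min(4h^{-2},T)],\qquad h^{-2}<T.
$$
We introduce their centres and envelopes,
$$
x_j(\tau)=\tau\n H(\xi_j),\qquad\chi_j(\tau,x)=\langle h(x-x_j(\tau))\rangle^{-10}.
$$

\begin{lemma}\label{packets}
For $\tau\in I_h$,
$$
|\phi_j|\lesssim h^2\chi_j,\qquad|\n\phi_j-i\xi_j\phi_j|\lesssim h^3\chi_j,\qquad|\n\phi_j|\lesssim Nh^2\chi_j.
$$
Moreover $h|x_j-x_l|\geq|j-l|/2$ and $|dx_j/d\tau|\lesssim N$. In particular $\sum_j\chi_j\lesssim1$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_j+h\eta$ with $\eta\in[0,12]^2$. Up to a term independent of $\eta$, the phase of $\phi_j$ is
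$$
h(x-x_j)\cdot\eta-\tau\big(H(\xi_j+h\eta)-H(\xi_j)-h\eta\cdot\n H(\xi_j)\big).
$$
We have $\tau h^2\leq4$, and $|\n^lH|\lesssim N^{2-l}$ on $|\xi|\sim N$. So the second term has bounded derivatives in $\eta$. Ten integrations by parts give the first bound. The operator $\n-i\xi_j$ inserts a factor $ih\eta$, which gives the second bound, and the third follows.

Finally, $\n H=\xi-\n m$, and $\n m$ is $O(N^{-4})$-Lipschitz on the annulus $|\xi|\sim N$. Together with $\tau h^2\geq1$, this gives the separation of the centres.
\end{proof}

\subsection{Oscillation of the magnetic potential}
Let $\theta_\mu=\mu^2\theta(\mu\,\cdot)$, where $\theta$ is smooth, radial, supported in the unit ball and of integral $1$. Define
$$
A^N=\theta_N*A,\qquad A_j(\tau)=(\theta_h*A)(\tau,x_j(\tau)),\qquad o_j(\tau)=\big\|\chi_j^{1/2}(A^N-A_j)\big\|_2.
$$
The next lemma expresses that few packets meet the vorticity.

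\begin{lemma}\label{osc}
Let $\bar o_j=\big(h^2\int_{I_h}o_j^2\,d\tau\big)^{1/2}$. Then $\sum_j\bar o_j\lesssim B\,n^{1/2}(\log n)^{3/2}$.
\end{lemma}

\begin{proof}
Set $\cK_\mu=\theta_\mu*\cK$. We have $|\cK_\mu(x)|\lesssim\min(\mu,|x|^{-1})$. By the mean value property, $\cK_\mu=\cK$ on $|x|\geq1/\mu$. We claim that, with $d=h|y-x_j|$,
\begin{equation}\label{kerosc}
\big\|\chi_j^{1/2}\big(\cK_N(\cdot-y)-\cK_h(x_j-y)\big)\big\|_2\lesssim\sqrt{\log n}\,\langle d\rangle^{-2}.
\end{equation}
First, separating $|x-y|\leq1/h$ from its complement, we find for every $y$
$$
\big\|\langle h(\cdot-x_j)\rangle^{-3}\big(|\cK_N(\cdot-y)|+h\big)\big\|_2\lesssim\sqrt{\log n}.
$$
This proves \eqref{kerosc} when $d\leq4$. When $d>4$ it handles the region $h|x-x_j|\geq d/2$, where $\chi_j^{1/2}\lesssim d^{-2}\langle h(x-x_j)\rangle^{-3}$. In the remaining region both kernels coincide with $\cK$, and their difference is $O(h^2d^{-2}|x-x_j|)$. This contributes $O(d^{-2})$, and the claim is proved.

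By Minkowski's inequality,
\begin{equation}\label{oj}
o_j(\tau)\lesssim\sqrt{\log n}\int|\omega(\tau,y)|\,\langle h(y-x_j(\tau))\rangle^{-2}dy.
\end{equation}
Split $I_h$ into $n$ equal intervals. Let $I$ be one of them, and fix $\tau_I\in I$. Since $|I|\leq3/(Nh)$, each centre moves by $O(1/h)$ during $I$. On $I$ the weight in \eqref{oj} is therefore comparable to
$$
\eta_j(y)=\langle h(y-x_j(\tau_I))\rangle^{-2}.
$$
We have $|\n\eta_j|\lesssim h\eta_j$. Also $\sum_j\eta_j\lesssim\log n$, because the $O(n^2)$ points $hx_j$ are uniformly separated. The conservation law \eqref{vort} gives
$$
\sup_I\int|\omega|\eta_j\leq\int|\omega(\tau_I)|\eta_j+Ch\int_I\int|\omega||u|\eta_j.
$$
Summing in $j$ and using $\|\omega u\|_1\lesssim B$ and $h|I|\lesssim1$, we get
$$
\sum_j\sup_Io_j\lesssim B(\log n)^{3/2}.
$$
To conclude, note that
$$
\bar o_j\lesssim\Big(\frac1n\sum_I\sup_Io_j^2\Big)^{1/2}\leq n^{-1/2}\sum_I\sup_Io_j,
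$$
and sum over $j$ and over the $n$ intervals.
\end{proof}

\subsection{Propagation of the $\ell^1$ norm}
\begin{lemma}\label{block}
Write $I_h=[\tau_1,\tau_2]$. Then
$$
\Sigma_h(\tau_1)\leq\Sigma_h(\tau_2)+C\big(B^{1/2}Nn^{-1/5}+h+B^2q\big).
$$
\end{lemma}

\begin{proof}
By \eqref{dual},
$$
\frac{d\gamma_j}{d\tau}=-i(A_j\cdot\xi_j)\gamma_j+r_j^0+r_j^1+r_j^2+r_j^3,
$$
where
\begin{align*}
r_j^0&=-\int\big((A^N-A_j)\cdot\n\phi_j\big)v,&r_j^1&=-\int\big((A-A^N)\cdot\n\phi_j\big)v,\\
r_j^2&=-\int\big(A_j\cdot(\n\phi_j-i\xi_j\phi_j)\big)v,&r_j^3&=i\int\phi_jF.
\end{align*}
Since $A_j\cdot\xi_j$ is real, the first term does not change $|\gamma_j|$. Set $v_j=\|\chi_j^{1/2}v\|_2$, so that $\sum_jv_j^2\lesssim1$.

\medskip\noindent\textbf{The summable errors.}
As $\|A-A^N\|_2\lesssim B/N$, Lemma \ref{packets} gives $\sum_j|r_j^1|\lesssim Bh^2$.

The separation of the centres gives $\sum_j|A_j|^2\lesssim h^2\|A\|_2^2$. Hence
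$$
\sum_j|r_j^2|\lesssim h^2\sum_j|A_j|v_j\lesssim h^3.
$$
The function $\sum_j\chi_j$ is bounded, and its integral is $O(n^2h^{-2})=O(N^2T^2)$. By the choice of $q$, its $L^q$ norm is $O(1)$. Applying \eqref{veq} with $p'=q\geq4$, we get $\sum_j|r_j^3|\lesssim h^2B^2q$.

Since $|I_h|\leq3h^{-2}$, the numbers $e_j=\int_{I_h}(|r_j^1|+|r_j^2|+|r_j^3|)\,d\tau$ satisfy
$$
\sum_je_j\lesssim h+B^2q.
$$

\medskip\noindent\textbf{The main error.}
Let $\bar v_j=(h^2\int_{I_h}v_j^2\,d\tau)^{1/2}$, so that $\sum_j\bar v_j^2\lesssim1$. From $|r_j^0|\lesssim Nh^2o_jv_j$ we get $\int_{I_h}|r_j^0|\,d\tau\lesssim N\bar o_j\bar v_j$. Thus
$$
|\gamma_j(\tau_1)|\leq|\gamma_j(\tau_2)|+e_j+CN\bar o_j\bar v_j.
$$
This inequality remains true if its last term is replaced by $\min(|\gamma_j(\tau_1)|,CN\bar o_j\bar v_j)$. We bound the minimum by the geometric mean, and then use Cauchy--Schwarz, \eqref{bessel} and Lemma \ref{osc}:
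\begin{align*}
\sum_j\min\big(|\gamma_j(\tau_1)|,CN\bar o_j\bar v_j\big)
&\lesssim N^{1/2}\Big(\sum_j\bar o_j\Big)^{1/2}\Big(\sum_j|\gamma_j(\tau_1)|\bar v_j\Big)^{1/2}\\
&\lesssim\big(NhB\,n^{1/2}(\log n)^{3/2}\big)^{1/2}\\
&=B^{1/2}Nn^{-1/4}(\log n)^{3/4}.
\end{align*}
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{holder}]
Let $\tau_0=\min(h_0^{-2},T)$. The function $\phi=\phi[\sigma(\cdot/N)]$ satisfies $\|\n\phi\|_2\lesssim N^2$ and $\|\phi\|_4\lesssim N^{3/2}$. By \eqref{dual}, \eqref{Abound} and \eqref{veq} with $p=4/3$,
$$
|\gamma(0)|\leq|\gamma(\tau_0)|+Ch_0^{-2}\big(BN^2+B^2N^{3/2}\big)\leq|\gamma(\tau_0)|+CB^2N^{2/3}.
$$
If $\tau_0<T$, we apply \eqref{refine} and Lemma \ref{block} alternately, for $h=h_0,h_0/2,\dots$, until $\tau=T$ is reached. This takes $O(q)$ steps. The values of $n$ form a geometric sequence starting at $N/h_0\geq N^{1/3}$. The errors therefore add up to
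$$
O\big(B^{1/2}N^{14/15}+h_0+B^2q^2\big).
$$
The time $\tau=T$ is the initial time $t=0$. There, \eqref{bessel} and the $H^1$ bound of Lemma \ref{normal} give, for any $h$,
$$
|\gamma(T)|\leq\Sigma_h(T)\lesssim n\cdot h\cdot B/N=B.
$$
This proves \eqref{goal}.

Since $v-\n\psi$ is bounded, we deduce for large $N$
$$
\|P_N\psi(T)\|_\infty\lesssim N^{-1}\big(1+\|P_Nv(T)\|_\infty\big)\lesssim N^{-1/15}B^2\log^2(3+T).
$$
The remaining frequencies are controlled by $\|\psi\|_\infty$. Hence $\|\psi(T)\|_{C^{1/15}}\lesssim B^2\log^2(3+T)$. The same bound holds for $\rho=|\psi|^2$, because $\psi$ is bounded.
\end{proof}

\section{Energy estimates and continuation}\label{secen}
We prove Proposition \ref{cont}, a compressible analogue of Wolibner's theorem \cite{Wol}. Assume that $T^*<\infty$ and that $\rho$ stays in a compact subset of $(0,\infty)$. In this section constants may depend on that set, on the data and on $T^*$.

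Since $G(\rho)=O((\rho-1)^2)$, conservation of energy gives
$$
\frac d{dt}\|\rho-1\|_2^2=2\int\rho u\cdot\n\rho\lesssim\|u\|_2^2+\|\n\rho\|_2^2\lesssim1+\|\rho-1\|_2^2.
$$
So \eqref{H} holds on $[0,T^*)$ for some $\Lambda$, and section \ref{secref} applies.

\subsection{An estimate with no derivative of the vorticity}
\begin{lemma}\label{H3}
The quantity $X=1+\|\n^3\psi\|_2$ is bounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Spatial derivatives of \eqref{schro} would involve $\n\omega$. We differentiate in time instead, following Kato \cite{Kato}. Set $J=\rho u$ and
$$
\U=D_t\psi=\tfrac i2\Delta\psi-A\cdot\n\psi-i\big(\tfrac12|A|^2+g\big)\psi.
$$
Then $\dot\rho=2\operatorname{Re}(\bar\psi\U)$ and $b=-\operatorname{Im}(\U/\psi)$.

The Gagliardo--Nirenberg inequalities between $\|\n\psi\|_2\lesssim1$ and $X$ read
$$
\|\n\psi\|_\infty+\|\n^2\psi\|_2\lesssim X^{1/2},\qquad\|\n\psi\|_6\lesssim X^{1/3},\qquad\|\n^2\psi\|_3\lesssim X^{2/3}.
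$$
We combine them with \eqref{Abound} and with $|E|\lesssim|u|$, $\dv u=\Delta\varphi$, $\dot u=E-\n b$. This gives
\begin{equation}\label{list}
\begin{gathered}
\|E\|_2+\|\dot A\|_2\lesssim1,\qquad\|u\|_6+\|E\|_6+\|\dot A\|_6\lesssim X^{1/3},\qquad\|u\|_\infty\lesssim X^{1/2},\\
\|f\|_2\lesssim X^{1/2}\ \text{ and }\ \|f\|_3\lesssim X^{2/3}\quad\text{for }f=\U,\ \dot\rho,\ \n u,\ \n J,\\
\|f\|_2\lesssim X\quad\text{for }f=D\U,\ \dot u,\ \dot J,\ \n\dv u,\ \n^2z.
\end{gathered}
\end{equation}
More precisely, $\|D\U\|_2=\frac12\|\n\Delta\psi\|_2+O(X^{1/2})$. Below, $\cR$ denotes any term that is $O(X^2)$ by \eqref{list} and H\"older's inequality.

\medskip\noindent\textbf{The equation for $\U$.}
Let $(f,h)=\operatorname{Re}\int f\bar h$ and $\cJ(f,h)=\operatorname{Im}(\bar fDh+\bar hDf)$. By \eqref{cov},
$$
iD_t\U=-\tfrac12D\cdot D\U+S+S',
$$
where
$$
S=-\tfrac i2\big(E\cdot D\psi+D\cdot(E\psi)\big),\qquad S'=g\U+g'\dot\rho\,\psi.
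$$
An integration by parts gives $(f,S)=\frac12\int E\cdot\cJ(f,\psi)$. Consequently
\begin{align*}
\frac14\frac d{dt}\|D\U\|_2^2&=\big(D_t\U,-\tfrac12D\cdot D\U\big)+\tfrac12(iE\U,D\U)\\
&=-\frac12\int E\cdot\cJ(D_t\U,\psi)-(D_t\U,S')+\cR.
\end{align*}
Since $\operatorname{Re}(\bar\psi D_t\U)=\frac12\ddot\rho-|\U|^2$ and $\|\U\|_3^3\lesssim X^2$,
$$
(D_t\U,S')=\frac d{dt}\int\Big(\frac g2|\U|^2+\frac{g'}4\dot\rho^2\Big)+\cR.
$$
Next we use the identity
$$
\partial_t\cJ(f,h)=\cJ(D_tf,h)+\cJ(f,D_th)+2E\operatorname{Re}(\bar fh).
$$
As $\cJ(\psi,\psi)=2J$, it shows that $Y:=\cJ(\U,\psi)$ equals $\dot J-\rho E$, and that
$$
\dot Y=\cJ(D_t\U,\psi)+\cJ(\U,\U)+\dot\rho E.
$$
Therefore
\begin{align}
-\int E\cdot\cJ(D_t\U,\psi)&=-\int E\cdot\dot Y+\cR\nonumber\\
&=-\frac d{dt}\int\Big(E\cdot Y+\frac\rho2|E|^2\Big)+\int\dot E\cdot\dot J+\cR.\label{step1}
\end{align}

\medskip\noindent\textbf{The term $\int\dot E\cdot\dot J$.}
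We have $\dot E=\bom\dot u+\dot{\bom}u$ and $\dot J=\dot\rho u+\rho\dot u$. By antisymmetry,
$$
\dot E\cdot\dot J=\dot\rho\,u\cdot\bom\dot u+\dot u_iJ_k(\partial_i\dot A_k-\partial_k\dot A_i).
$$
The first term integrates to $\cR$. For the second, write $\dot u=\dot A+\n\dot\varphi$ and use $\dv\dot A=0$:
\begin{align*}
\int\dot u_iJ_k\partial_i\dot A_k&=-\int(\dv\dot u)\,J\cdot\dot A-\int\dot u_i\,\partial_iJ_k\,\dot A_k,\\
\int\dot u_iJ_k\partial_k\dot A_i&=-\int(\dv J)\Big(\frac{|\dot A|^2}2+\n\dot\varphi\cdot\dot A\Big)+\int\partial_iJ_k\,\partial_k\dot\varphi\,\dot A_i.
\end{align*}
Except for the one containing $\dv\dot u$, the integrals on the right are bounded by $\|\dot A\|_6\|\n J\|_3\|\dot u\|_2\lesssim X^2$.

In the remaining integral we move the time derivative. Set $V=\MP(J\dv u)$ and recall that $\ddot A=\MP\dot E$. Then
$$
\int\dot E\cdot\dot J=-\frac d{dt}\int(\dv u)\,J\cdot\dot A+\int V\cdot\dot E+\cR.
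$$
By \eqref{list}, $\|V\|_2\lesssim X$ and
$$
\|\n V\|_{3/2}\lesssim\|\n J\|_3\|\n u\|_3+\|J\|_6\|\n\dv u\|_2\lesssim X^{4/3}.
$$
Since $\dot{\bom}_{ik}=\partial_iE_k-\partial_kE_i$, a last integration by parts gives
$$
\Big|\int V\cdot\dot E\Big|\lesssim\|V\|_2\|\dot u\|_2+\|E\|_6\big(\|u\|_6\|\n V\|_{3/2}+\|\n u\|_3\|V\|_2\big)\lesssim X^2.
$$

\medskip\noindent\textbf{Conclusion.}
Together with \eqref{step1}, these computations show that
$$
\mathcal F=\frac14\|D\U\|_2^2+\int\Big(\frac g2|\U|^2+\frac{g'}4\dot\rho^2+\frac12E\cdot Y+\frac\rho4|E|^2+\frac12(\dv u)\,J\cdot\dot A\Big)
$$
satisfies $d\mathcal F/dt\lesssim X^2$. By \eqref{list} the integral is $O(X)$, so $\mathcal F+C\sim X^2$ for $C$ large enough. Gronwall's lemma ends the proof.
\end{proof}

\subsection{Higher regularity}
\begin{proof}[Proof of Proposition \ref{cont}]
We use the weighted energy estimate for the Euler--Korteweg system from \cite{BDD}; see also Audiard and Vassenet \cite[section 3.1]{AV}. For the quantum capillarity the weight is $\rho$, and the computation is short.

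The unknown $U=u+i\n a$ solves
$$
\partial_tU+u\cdot\n U+i\mathcal LU+\n g(\rho)=0,\qquad(\mathcal Lf)_l=\tfrac12\partial_l\dv f+\partial_ka\,\partial_lf_k.
$$
The operator $\mathcal L$ can be written
$$
\mathcal Lf=\tfrac12\n\big(\rho^{-1}\dv(\rho f)\big)-(\n^2a)f,
$$
so it is symmetric in $L^2(\rho\,dx)$. Let $\mathcal G=2+\sum_{|\alpha|\leq3}\int\rho|\partial^\alpha U|^2$. The mass equation, the commutator estimates and the bound $\|\n g(\rho)\|_{H^3}\lesssim1+\|U\|_{H^3}$ give
$$
\frac{d\mathcal G}{dt}\lesssim(1+\|\n U\|_\infty)\,\mathcal G.
$$
Now $U=A+i\bar z$. By Lemma \ref{H3} and \eqref{list}, $\n z$ is bounded in $H^1$. Since $\omega$ is bounded in $L^2\cap L^\infty$, it follows that $\|\n U\|_2+\sup_{N\geq1}\|P_N\n U\|_\infty\lesssim1$. Inequality \eqref{logineq} then gives $\|\n U\|_\infty\lesssim\log\mathcal G$.

As in the argument of Beale, Kato and Majda \cite{BKM}, $\mathcal G$ is therefore bounded on $[0,T^*)$. So is $\|\rho-1\|_{H^4}+\|u\|_{H^3}$, which contradicts Theorem \ref{LWP}.
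\end{proof}

\section{The time of existence}\label{seclife}
\subsection{Lower bound}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta\in(0,1/2]$ such that $G(\rho)\sim(\rho-1)^2$ for $|\rho-1|\leq\delta$. Set
$$
\lambda(t)=\e\sqrt{\log\big(\e^{-1}B\log(3+t)\big)}.
$$
The assumption gives $\e^2\leq c_0/\log2$. For $t\leq T_\e$ we have $\log(3+t)\leq2\exp(c_0/\e^2)$, hence
$$
\lambda(t)^2\leq2c_0+\e^2\log(2/\e).
$$
Thus $\lambda$ is as small as we wish on $[0,T_\e]$ if $c_0$ is small.

Apply \eqref{BGineq} with $\alpha=1/15$ and $N=(B/\e)^{15}$. Since $H^2\subset C^{1/15}$, we get $\|\rho_0-1\|_\infty\lesssim\lambda(0)$, so $\|\rho_0-1\|_\infty\leq\delta/2$ for small $c_0$. In particular Theorem \ref{LWP} applies.

Let $T\leq T_\e$, $T<T^*$, be such that $\|\rho-1\|_\infty\leq\delta$ on $[0,T]$. Conservation of energy gives $\|\rho-1\|_{H^1}+\|u\|_2\lesssim\e$ on this interval, so \eqref{H} holds with $\Lambda=2$. By Proposition \ref{holder} and \eqref{BGineq}, for all $N\geq2$,
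$$
\|\rho(T)-1\|_\infty\lesssim\e\sqrt{\log N}+N^{-1/15}B^2\log^2(3+T).
$$
The choice $N=\big(\e^{-1}B^2\log^2(3+T)\big)^{15}$ yields $\|\rho(T)-1\|_\infty\leq C\lambda(T)$, which is at most $\delta/2$ for small $c_0$.

By continuity, \eqref{loglog} and $\|\rho-1\|_\infty\leq\delta/2$ hold on $[0,T_\e]\cap[0,T^*)$. Proposition \ref{cont} then excludes $T^*\leq T_\e$.
\end{proof}

\subsection{Sharpness of the smallness condition}
\begin{proof}[Proof of Proposition \ref{sharp}]
We use time reversal, as in the blow-up example of \cite{Aud21}. Let $\kappa$ be a Schwartz function with $\kappa(0)=1$, whose Fourier transform is supported in $1<|\xi|<2$. For a large integer $M$, set
$$
f(x)=\frac1M\sum_{l=1}^M\kappa\big(2^{2M+l}x\big),\qquad t_M=2^{-7M/2}.
$$
Then $f(0)=1$, $\|f\|_{H^1}\lesssim M^{-1/2}$ and $\|f\|_{H^2}\lesssim8^M$. The dispersive estimate gives
$$
\|e^{it\Delta/2}f\|_\infty\lesssim\min\big(1,16^{-M}t^{-1}\big).
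$$
Let $\Psi$ solve $i\partial_t\Psi+\frac12\Delta\Psi=(|\Psi|^2-1)\Psi$ with $\Psi(0)=1-f$. As long as $\Psi$ is bounded, the nonlinearity is $O(\|\Psi-1\|_{H^2})$ in $H^2$. Since $t_M8^M=2^{-M/2}$, a continuity argument shows that $\Psi$ exists on $[0,t_M]$, with $\Psi-1\in C([0,t_M],H^\infty)$ and
$$
\|\Psi(t)-1+e^{it\Delta/2}f\|_{H^2}\lesssim2^{-M/2}.
$$
Hence $\psi_0=\overline{\Psi(t_M)}$ satisfies
$$
\|\psi_0-1\|_\infty\lesssim2^{-M/2},\qquad\|\psi_0-1\|_{H^1}\lesssim M^{-1/2},\qquad\|\psi_0-1\|_{H^2}\lesssim8^M.
$$
The data $\rho_0=|\psi_0|^2$, $u_0=\operatorname{Im}(\n\psi_0/\psi_0)$ are irrotational, with $\e^2\lesssim1/M$ and $\log B\lesssim M$. By uniqueness, the solution of \eqref{QE} is the Madelung transform of $\overline{\Psi(t_M-t)}$ until this function first vanishes. As $\Psi(0,0)=0$, we have $T^*\leq t_M$.
\end{proof}

\subsection{Comments}\label{disc}
In Lemma \ref{block}, the main magnetic error is summable over all dyadic time scales. The growth in $T$ comes from the source $F$ and from the smoothing error $r_j^1$, which are estimated in absolute value at each scale.

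The quadratic acoustic terms of $F$ are at the critical size for the decay $1/t$, and small travelling waves show that they need not decay. A global result would require controlling how much acoustic energy a converging high-frequency wave can meet over infinitely many time scales. We have no such bound, and we do not claim that $T_\e$ is the true lifespan.

Two other restrictions are inherent to the proof. Finite energy and $\omega_0\in L^1$ force the total circulation to vanish. Moreover, section \ref{secref} uses the semilinear structure of the quantum capillarity, so other capillarity laws are not covered.

\end{document}
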